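\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A Short Proof of the Pathwidth Bound for Directed Maximum Leaf Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Pathwidth Bound}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An out-branching of a digraph is a spanning tree directed away from its
root. Alon, Fomin, Gutin, Krivelevich and Saurabh proved that a strongly
connected digraph whose out-branchings all have fewer than $k$ leaves has an
underlying graph of pathwidth $O(k\log k)$. We give a short proof of this
theorem and of the results that accompany it. For a strongly connected
digraph $D$ on $n$ vertices we prove that
\smallskip
\begin{itemize}
\item if all in-degrees are at least 3, then some out-branching has more
than $\sqrt{n/10}$ leaves;
\item if all out-branchings have fewer than $k$ leaves, then a suitable
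depth-first traversal of any one of them gives a path decomposition of width
at most $k\log_2k+2k$;
\item consequently, time $2^{O(k\log^2k)}\cdot n^{O(1)}$ suffices to test for
an out-branching with at least $k$ leaves.
\end{itemize}
\smallskip
The proofs are self-contained and do not use local search.
\end{abstract}

\section{Introduction}\label{sec:intro}

An {\em out-tree} in a digraph $D$ is a subtree in which every arc points
away from one vertex, the {\em root}. Its {\em leaves} are the vertices
without children. An out-tree that covers all vertices of $D$ is an
{\em out-branching}. The {\sc Directed Maximum Leaf Out-Branching} problem
asks how many leaves an out-branching can have. In the parameterized version,
$k$-DMLOB, one has to decide whether this number is at least $k$.

Alon, Fomin, Gutin, Krivelevich and Saurabh \cite{AFGKS1} showed that
$k$-DMLOB is fixed parameter tractable on strongly connected digraphs and on
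acyclic digraphs. The main theorem of their second paper \cite{AFGKS2} says
that a strongly connected no-instance has an underlying graph of pathwidth
$O(k\log k)$. This yields an algorithm with running time
$2^{O(k\log^2k)}\cdot n^{O(1)}$. The same paper shows that minimum in-degree 3
forces an out-branching with at least $(n/4)^{1/3}-1$ leaves. Faster
algorithms have since been found \cite{BD,DGKY,KLR}, including one with
running time $4^k\cdot n^{O(1)}$ due to Kneis, Langer and Rossmanith
\cite{KLR}. Our aim is to simplify the proofs of the structural results.

\medskip
\noindent\textbf{Pathwidth.}
The proof in \cite{AFGKS2} first optimizes an out-branching under arc
exchanges. It then splits this tree recursively at balanced separators until
only paths remain, decomposes each path, and combines the decompositions
level by level. The shortest earlier route that we know of goes through the
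work of Bonsma and Dorn \cite{BD}. They also start with a locally optimal
out-branching, and they use it to index a tree decomposition of width at most
$4k-5$. A tree with fewer than $k$ leaves has pathwidth $O(\log k)$, so their
decomposition can be converted into a path decomposition of width
$O(k\log k)$. Both routes rely on local optimality to control the arcs that do
not lead back to an ancestor, and both need a set of exceptional vertices to
absorb these arcs.

Our proof (Theorem~\ref{thm:main}) needs no optimization, no classification
of arcs, no exceptional vertices and no intermediate decomposition. Take any
out-branching and list its vertices in preorder, always leaving the child with
the most leaves for last. Every initial segment of the list spans a subtree,
and every final segment is covered by $O(\log k)$ subtrees. In a no-instance a
subtree has fewer than $k$ out-neighbors, and the out-neighbors of these
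segments supply the bags. For acyclic digraphs the same bags lower the bound
$4k$ of \cite{AFGKS2} to the optimal $k-1$ (Theorem~\ref{thm:dag}).

The ingredients have precedents. Out-neighbors of paths and subtrees are
counted in \cite{AFGKS1,AFGKS2,BD}. The passage from orderings to path
decompositions is classical \cite{Kin}, and search orderings of undirected
graphs are related to leaves and pathwidth in \cite{BKSS}. The halving
argument is the one behind heavy-path decompositions \cite{ST} and the
logarithmic pathwidth of trees. What we add is the observation that counting
out-neighbors on both sides of each cut of a single ordering accounts for all
arcs at once.

\medskip
\noindent\textbf{Combinatorial bounds.}
Counting out-neighbors also gives a short proof of the cube-root bound, in the
slightly stronger form $n^{1/3}-1$ (Theorem~\ref{thm:cube}). Bonsma and Dorn
\cite{BD} improved the cube root to $\sqrt n/4$, and examples in \cite{AFGKS2}
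show that $\sqrt n$ is the right order. One further step in our argument,
borrowed from Daligault and Thomass\'e \cite{DT}, gives $\sqrt{n/10}$
(Theorem~\ref{thm:sqrt}). These bounds are proved in Section~\ref{sec:bounds}.
The proof of the pathwidth theorem in Section~\ref{sec:decomp} does not depend
on them.

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs, and $n$ always denotes
$|V(D)|$. A digraph without directed 2-cycles is {\em oriented}. We write
$UN(D)$ for the underlying undirected graph of $D$. For $X\subseteq V(D)$, let
$N^+(X)$ be the set of vertices {\em outside} $X$ that have an in-neighbor in
$X$. The largest number of leaves in an out-tree of $D$ is denoted by
$\ell(D)$, and the largest number in an out-branching by $\ell_s(D)$. We put
$\ell_s(D)=0$ if there is no out-branching. The following fact is from
\cite{AFGKS1}.

\begin{proposition}\label{prop:extend}
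If $D$ is strongly connected, or is acyclic with exactly one vertex of
in-degree zero, then $\ell_s(D)=\ell(D)>0$.
\end{proposition}
\begin{proof}
Let $T$ be a maximal out-tree with $\ell(D)$ leaves. Attaching a new vertex as
a child never lowers the number of leaves, so $T$ contains every vertex
reachable from its root. This settles the strongly connected case. In the
acyclic case, an in-neighbor of the root would lie outside $T$ and could be
added as a new root. So the root is the vertex of in-degree zero, from which
every vertex is reachable. \qed
\end{proof}

For a vertex $v$ of an out-tree $T$, let $T_v$ be the subtree formed by $v$
and its descendants. Suppose that the children of every vertex have been
ordered. The {\em preorder} of $T$ lists the root and then, recursively, the
subtrees $T_c$ of its children $c$, one after another.

A {\em path decomposition} of a graph $G$ is a sequence of subsets of $V(G)$,
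called {\em bags}, with two properties. Each vertex occurs in a nonempty run
of consecutive bags and in no other bag, and the two ends of each edge share a
bag. The {\em width} is the largest size of a bag minus one. The
{\em pathwidth} $pw(G)$ is the least width of a path decomposition of $G$.

\section{Rooted Sets and Orderings}\label{sec:rooted}

Call $X\subseteq V(D)$ {\em rooted} if it is the vertex set of an out-tree of
$D$.

\begin{lemma}\label{lem:rooted}
Every rooted set $X$ satisfies $|N^+(X)|\le\ell(D)$.
\end{lemma}
\begin{proof}
Take an out-tree on $X$ and attach each vertex of $N^+(X)$ to it as a leaf.
\qed
\end{proof}

Given an ordering $v_1,\ldots,v_n$ of $V(D)$, put
\begin{equation}\label{eq:bags}
\begin{gathered}
S_i=\{v_1,\ldots,v_i\},\qquad R_i=\{v_i,\ldots,v_n\},\\
B_i=\{v_i\}\cup N^+(S_i)\cup N^+(R_i).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:bags}
For every ordering, $(B_1,\ldots,B_n)$ is a path decomposition of $UN(D)$.
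\end{lemma}
\begin{proof}
By definition, $v_j\in B_i$ exactly when $i$ lies in the smallest interval
that contains $j$ and the indices of all in-neighbors of $v_j$. Hence the bags
containing $v_j$ form a nonempty run, and both ends of an arc $v_iv_j$ lie in
$B_i$. \qed
\end{proof}

\section{Combinatorial Bounds}\label{sec:bounds}

Throughout this section $D$ is strongly connected,
$\ell=\ell(D)=\ell_s(D)$, and one of the following holds:
\begin{itemize}
\item[(a)] $D$ is oriented and all in-degrees are at least 2;
\item[(b)] all in-degrees are at least 3.
\end{itemize}

Take a breadth-first search out-branching of $D$ and keep just one outgoing
arc at each non-leaf. This partitions $V(D)$ into directed paths
$P_1,\ldots,P_m$, one for each leaf, so $m\le\ell$. Let $P(v)$ be the path
that contains $v$, and let $v^+$ be the successor of $v$ on it, if there is
one.

\begin{lemma}\label{lem:trees}
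There are a partition of $V(D)$ into possibly empty sets $W_1,\ldots,W_m$ and
out-trees $F_1,\ldots,F_m$ of $D$ such that, for every $j$,
\begin{itemize}
\item[(i)] $W_j$ is disjoint from $P_j$, and $F_j$ is obtained from $P_j$ by
adding the vertices of $W_j$ as descendants;
\item[(ii)] if $u,v\in W_j$ and $u$ is a proper ancestor of $v$ in $F_j$, then
$u$ lies on $P(v)$, at least two places after $v$.
\end{itemize}
\end{lemma}
\begin{proof}
By (a) or (b), each vertex $v$ has an in-neighbor $f(v)$ that is neither its
predecessor nor its successor on $P(v)$. Since $P(v)$ is a shortest path, no
arc skips forward along it. Thus, if $f(v)$ lies on $P(v)$, it comes at least
two places after $v$. It follows that the sequence $v,f(v),f(f(v)),\ldots$
leaves $P(v)$. Put $v$ in $W_j$ if its first term outside $P(v)$ lies on
$P_j$.

For $v\in W_j$, the vertex $f(v)$ is either on $P_j$, or in $W_j$ and at least
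two places after $v$ on $P(v)$. So adding the arcs $f(v)v$, $v\in W_j$, to
$P_j$ gives the required out-tree $F_j$. \qed
\end{proof}

The first bound follows by counting successors along a backward path, as in
\cite{AFGKS1,AFGKS2}.

\begin{theorem}\label{thm:cube}
If $D$ is strongly connected and satisfies (a) or (b), then
$\ell_s(D)>n^{1/3}-1$.
\end{theorem}
\begin{proof}
The tree $F_j$ has at most $\ell$ leaves, so $W_j$ is covered by at most
$\ell$ directed paths of $F_j$ that lie inside $W_j$. Let $Q$ be one of them.
By (ii), $Q$ runs backwards along a single path $P_i$ and contains no two
consecutive vertices of $P_i$. Hence every vertex $v$ of $Q$ except the first
has a successor $v^+\in N^+(V(Q))$. These successors are distinct, so
$|V(Q)|\le\ell+1$ by Lemma~\ref{lem:rooted}. Therefore
$n\le m\ell(\ell+1)<(\ell+1)^3$. \qed
\end{proof}

To reach the right order of magnitude we use a constant fraction of the arcs
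$vv^+$, $v\in W_j$, simultaneously. The device of keeping only those arcs that
cross a tree in one direction is taken from \cite{DT}.

\begin{theorem}\label{thm:sqrt}
If $D$ is strongly connected and satisfies (a) or (b), then
$\ell_s(D)>\sqrt{n/10}$.
\end{theorem}
\begin{proof}
Fix $j$, and let $Z_j$ be the set of vertices of $W_j$ that have a successor.
Consider two preorders of $F_j$ that order the children of every vertex in
opposite ways, and append the vertices outside $F_j$ to both. Let $v\in Z_j$.
If $v^+$ belongs to $F_j$, then $v^+\in W_j$ by (i), and neither of $v,v^+$ is
an ancestor of the other by (ii). So, whether or not $v^+$ belongs to $F_j$,
the vertex $v$ precedes $v^+$ in at least one of the two orderings. Choose an
ordering for which the set $M$ of vertices $v\in Z_j$ preceding $v^+$ has size
at least $|Z_j|/2$.

Let $H$ be the union of $F_j$ and the arcs $vv^+$, $v\in M$. All arcs of $H$
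go forward in the chosen ordering. Every vertex of $H$ other than the root of
$F_j$ has in-degree 1 or 2. Let each such vertex choose one incoming arc,
uniformly and independently. The chosen arcs always form an out-tree. This
tree has at most $\ell$ leaves, and hence at most $\ell-1$ vertices with two
or more children.

At least $|M|-\ell$ vertices $v\in M$ have a child $c$ in $F_j$. For such a
vertex $c\ne v^+$, so with probability at least $1/4$ both $vc$ and $vv^+$ are
chosen. Taking expectations gives $(|M|-\ell)/4\le\ell-1$, and so
$|Z_j|\le 2|M|\le10\ell-8$. Exactly $m$ vertices of $D$ have no successor.
Thus $n\le m+m(10\ell-8)<10\ell^2$. \qed
\end{proof}

\section{Decomposition Algorithms}\label{sec:decomp}

By Lemma~\ref{lem:bags}, it is enough to find an ordering in which $N^+(S_i)$
and $N^+(R_i)$ are small for all $i$. We begin with acyclic digraphs, where
the second set can be made empty.

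\begin{theorem}\label{thm:dag}
If $D$ is acyclic, has exactly one vertex of in-degree zero, and
$\ell_s(D)<k$, then $pw(UN(D))\le k-1$.
\end{theorem}
\begin{proof}
Use a topological ordering. Then $N^+(R_i)=\emptyset$. Every vertex except
$v_1$ has an earlier in-neighbor, so $S_i$ is rooted. By
Lemma~\ref{lem:rooted} and Proposition~\ref{prop:extend},
$|B_i|-1\le\ell(D)\le k-1$. \qed
\end{proof}

For $k\ge2$, the transitive tournament on $k$ vertices attains this bound.

The algorithms use routine dynamic programming, which we spell out for
completeness.

\begin{lemma}\label{lem:dp}
Given an ordering whose bags \eqref{eq:bags} have size at most $w+1$, where
$w\ge2$, one can compute $\ell_s(D)$ in time $2^{O(w\log w)}\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
Call a set of arcs {\em admissible} if its heads are distinct and it forms a
forest when directions are ignored (a directed 2-cycle counts as a cycle). The
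out-branchings are exactly the admissible sets of $n-1$ arcs. We build such a
set in $n$ steps, choosing the children of $v_i$ at step $i$. All candidates
lie in $B_i$, so there are at most $2^w$ choices.

The {\em state} after step $i$ records the partition of $B_i$ induced by the
components of the current forest, the vertices of $B_i$ that already have a
parent, the number of chosen arcs, and the number of childless vertices in
$S_i$. Vertices of $B_{i+1}\setminus B_i$ are still isolated. Hence the state
determines which choices at step $i+1$ are admissible and which states they
produce. Each step has $2^{O(w\log w)}n^2$ states. We compute the reachable
ones and read $\ell_s(D)$ off the final states with $n-1$ arcs. \qed
\end{proof}

\begin{corollary}\label{cor:dag}
On acyclic digraphs, $k$-DMLOB has an algorithm with running time
$2^{O(k\log k)}\cdot n^{O(1)}$.
\end{corollary}
\begin{proof}
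Reject if two vertices have in-degree zero. Otherwise form the bags of a
topological ordering. If the width exceeds $k-1$, accept, as justified by the
proof of Theorem~\ref{thm:dag}. If not, apply Lemma~\ref{lem:dp}. \qed
\end{proof}

We come to the main theorem. Its proof uses only
Proposition~\ref{prop:extend} and Lemmas~\ref{lem:rooted} and~\ref{lem:bags}.

\begin{theorem}\label{thm:main}
If $D$ is strongly connected and $\ell_s(D)<k$, then
\[
pw(UN(D))\le k\log_2k+2k.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:extend}, $\ell(D)<k$. Let $T$ be any out-branching,
and let $\lambda(v)$ be the number of leaves of $T_v$. Order the children of
each vertex so that one with the largest $\lambda$ comes last, and let
$v_1,\ldots,v_n$ be the preorder of $T$. We bound the size of $B_i$.

The set $S_i$ is rooted, so $|N^+(S_i)|<k$ by Lemma~\ref{lem:rooted}.

To handle $R_i$, follow the path of $T$ from the root to $v_i$. Let $U$ be the
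set of vertices at which this path continues to a child other than the last
one. Along the path $\lambda$ never increases. On leaving a vertex of $U$ it
falls to at most half its value, because the last child has at least as many
leaves as the child taken. Since $1\le\lambda<k$, we get $|U|\le\log_2k$.

For $u\in U$, let $Y_u$ be the union of the sets $V(T_c)$ over the children
$c$ of $u$ that come after the child on the path. By the definition of
preorder,
\[
R_i=V(T_{v_i})\cup\bigcup_{u\in U}Y_u .
\]
The sets $V(T_{v_i})$ and $Y_u\cup\{u\}$ are rooted. By
Lemma~\ref{lem:rooted}, $|N^+(V(T_{v_i}))|<k$ and
$|N^+(Y_u)|\le|N^+(Y_u\cup\{u\})|+1\le k$. Hence
$|N^+(R_i)|<k+k\log_2k$.

Thus $|B_i|-1<2k+k\log_2k$ for every $i$, and Lemma~\ref{lem:bags} completes
the proof. \qed
\end{proof}

\begin{corollary}\label{cor:main}
On strongly connected digraphs, $k$-DMLOB has an algorithm with running time
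$2^{O(k\log^2k)}\cdot n^{O(1)}$.
\end{corollary}
\begin{proof}
Compute an out-branching, the above preorder and its bags, all in polynomial
time. If the width exceeds $k\log_2k+2k$, then $\ell_s(D)\ge k$ by the proof
of Theorem~\ref{thm:main}. Otherwise apply Lemma~\ref{lem:dp}. \qed
\end{proof}

\section{Discussion and Open Problems}

Strong connectivity was used only to guarantee that
$\ell_s(D)=\ell(D)>0$. Theorems~\ref{thm:cube}, \ref{thm:sqrt}
and~\ref{thm:main} and Corollary~\ref{cor:main} therefore hold for all
digraphs with this property, as do their counterparts in \cite{AFGKS2}.

More generally, the proof of Theorem~\ref{thm:main} applies to every digraph
that has an out-branching and satisfies $\ell(D)<k$. This also recovers the
algorithm of \cite{AFGKS2} for out-trees in arbitrary digraphs. Let $D_v$ be
the subdigraph induced by the vertices reachable from $v$. An out-tree rooted
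at $v$ extends to an out-branching of $D_v$ with at least as many leaves, so
$\ell(D)=\max_v\ell_s(D_v)$. Form the bags of each $D_v$ as above. If some
width exceeds $k\log_2k+2k$, then $\ell(D)\ge k$. Otherwise
Lemma~\ref{lem:dp} computes all the numbers $\ell_s(D_v)$.

We do not know whether the logarithm in Theorem~\ref{thm:main} is necessary.
The complete digraph on $k$ vertices gives the lower bound $k-1$, and the
treewidth is $O(k)$ by \cite{BD}. In our proof the logarithm arises only from
the number of rooted sets that cover $R_i$. It would also be interesting to
determine the best constant in Theorem~\ref{thm:sqrt}.

\begin{thebibliography}{10}

\bibitem{AFGKS1}
N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich, and S.~Saurabh.
Parameterized algorithms for directed maximum leaf problems.
In {\em Proc. ICALP 2007}, LNCS 4596, pp.~352--362. arXiv:cs/0702049.

\bibitem{AFGKS2}
N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich, and S.~Saurabh.
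Better algorithms and bounds for directed maximum leaf problems.
arXiv:0707.1095, 2007. Journal version: Spanning directed trees with many
leaves, {\em SIAM J. Discrete Math.} 23 (2009), 466--476.

\bibitem{BKSS}
J.~Beisegel, E.~K\"ohler, R.~Scheffler, and M.~Strehler.
Breadth-first search trees with many or few leaves. arXiv:2604.00691, 2026.

\bibitem{BD}
P.~Bonsma and F.~Dorn.
Tight bounds and faster algorithms for directed max-leaf problems.
arXiv:0804.2032, 2008.

\bibitem{DGKY}
J.~Daligault, G.~Gutin, E.~J. Kim, and A.~Yeo.
FPT algorithms and kernels for the directed $k$-leaf problem.
{\em J. Comput. System Sci.} 76 (2010), 144--152.

\bibitem{DT}
J.~Daligault and S.~Thomass\'e.
On finding directed trees with many leaves.
In {\em Proc. IWPEC 2009}, LNCS 5917, pp.~86--97. arXiv:0904.2658.

\bibitem{Kin}
N.~G. Kinnersley.
The vertex separation number of a graph equals its path-width.
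{\em Inform. Process. Lett.} 42 (1992), 345--350.

\bibitem{KLR}
J.~Kneis, A.~Langer, and P.~Rossmanith.
A new algorithm for finding trees with many leaves.
{\em Algorithmica} 61 (2011), 882--897.

\bibitem{ST}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
{\em J. Comput. System Sci.} 26 (1983), 362--391.

\end{thebibliography}

\end{document}
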